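\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.05in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\g}{\mathfrak g}
\newcommand{\m}{\mathfrak m}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tv}[1]{\|#1\|_{\rm TV}}
\newenvironment{pf}[1][Proof]{\par\noindent{\sc #1. }}{\hfill$\Box$\par\medskip}

\begin{document}

\title{The entropy of random walks on groups of polynomial growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An entropic central limit theorem is proved for all random walks with finite variance on groups of polynomial growth. The entropy after $n$ steps is shown to equal $\frac d2\log n+c+o(1)$, where $d$ is an explicit integer that depends on the drift of the walk. No symmetry, centring, aperiodicity or higher moments are assumed. The passage from weak convergence to convergence of the entropy uses only elementary information-theoretic arguments.
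\end{abstract}

\section{Introduction}

Let $X_1,X_2,\ldots$ be independent and identically distributed (i.i.d.) elements of a finitely generated group $\Gamma$, with a law $\mu$ whose support generates $\Gamma$ as a group. Write $S_n=X_1\cdots X_n$ for the associated random walk, $\mu^n$ for its law, and
$$H_n=H(S_n)=-\sum_{x\in\Gamma}\mu^n(x)\log\mu^n(x)$$
for its entropy, in nats. We say that $\mu$ has {\em finite variance} if $\E|X_1|_\Gamma^2<\infty$, where $|\cdot|_\Gamma$ is a word length. In that case every $H_n$ is finite.

The growth of $H_n$ has been a basic invariant of random walks since the work of Avez~\cite{avez} and of Kaimanovich and Vershik~\cite{kv}. On the integers it is known precisely. If the steps have variance $\sigma^2>0$ and maximal span $b$, then~\cite{takano,gk},
\begin{equation}\label{eq:Z}
H_n=\frac12\log n+\frac12\log\frac{2\pi e\sigma^2}{b^2}+o(1),
\end{equation}
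which is the lattice form of Barron's entropic central limit theorem (CLT)~\cite{barron}.

Logarithmic entropy growth is possible only on groups of polynomial growth, which by Gromov's theorem~\cite{gromov} are the virtually nilpotent ones. For symmetric, finitely supported walks on these groups, the Gaussian bounds of~\cite{hsc} give $H_n=\frac d2\log n+O(1)$, where $d$ is the degree of growth. For centred, finitely supported walks, the constant term can be extracted from the local limit theorem of Alexopoulos~\cite{alex}. Walks with drift are different. They cannot be reduced to centred walks, and they may spread over a larger volume~\cite{bb}. We have not found even the leading term of their entropy, for general nilpotent groups, in the literature. Here we solve the problem of extending~(\ref{eq:Z}) to every walk with finite variance on every group of polynomial growth.

Some notation is needed to describe the answer. Choose a torsion-free nilpotent normal subgroup $\Lambda$ of finite index in $\Gamma$. It is a lattice in a simply connected nilpotent Lie group, which we identify with its Lie algebra $\g$ through the exponential map~\cite{cg}. Write $\bar x$ for the image of $x\in\g$ in $\g/[\g,\g]$. Fix a set $F$ of coset representatives of $\Lambda$, and write $S_n=\lambda_nf_n$ with $\lambda_n\in\Lambda$ and $f_n\in F$. The {\em velocity} of the walk is the almost sure limit $v=\lim_n\bar\lambda_n/n$; see Lemma~\ref{lem:velocity}. Following B\'enard and Breuillard~\cite{bb}, take $T\in\g$ with $\bar T=v$ and define,
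\begin{equation}\label{eq:filtration}
\g^{(0)}=\g^{(1)}=\g,\qquad \g^{(i+1)}=[\g,\g^{(i)}]+[T,\g^{(i-1)}],\quad i\geq1.
\end{equation}
These ideals decrease to zero, depend only on $v$, and satisfy $[\g^{(i)},\g^{(j)}]\subset\g^{(i+j)}$ for $i,j\geq 1$. Let
$$w(v)=\sum_{i\geq1}i\,\dim\big(\g^{(i)}/\g^{(i+1)}\big).$$
Finally, call $\mu$ {\em directed} if some homomorphism $\Gamma\to\Z$ equals $1$ on all of $\supp\mu$.

\begin{theorem}[Entropy asymptotics]\label{thm:main}
Suppose $\Gamma$ has polynomial growth and $\mu$ has finite variance. Let $d=w(v)-1$ if $\mu$ is directed, and $d=w(v)$ otherwise. Then there is a finite constant $c$ such that, as $n\to\infty$,
\begin{equation}\label{eq:main}
H_n=\frac d2\log n+c+o(1).
\end{equation}
Moreover, $n(H_{n+1}-H_n)\to d/2$.
\end{theorem}

As in~(\ref{eq:Z}), the constant is the differential entropy of the limit law of the rescaled walk, plus the logarithm of the density of a lattice; see~(\ref{eq:c}). When $v=0$, and in particular when $\mu$ is symmetric, (\ref{eq:filtration}) is the lower central series and $d$ is the degree of growth of $\Gamma$~\cite{guivarch}. On the discrete Heisenberg group, $d=4$ for centred walks, $d=5$ for walks with drift that are not directed, and $d=4$ again for directed walks.

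The moment condition cannot be dropped even on $\Z$. There, infinite variance forces $\max_x\mu^n(x)=o(n^{-1/2})$~\cite{esseen}, so that $H_n-\frac12\log n\to\infty$. We do not treat infinite variance, and we obtain no rate for the error in~(\ref{eq:main}).

One consequence is that logarithmic entropy growth is quantised, on all groups.

\begin{corollary}[Quantisation]\label{cor:quant}
For any walk with finite variance on any finitely generated group, $2H_n/\log n$ converges to a nonnegative integer or to $\infty$. If $\mu$ is symmetric and finitely supported, then $H_{2n}-H_n\to\frac d2\log2$, where $d\in\{0,1,\ldots,\infty\}$ is the degree of growth of the group.
\end{corollary}

Directed walks arise naturally in the study of random strings. The {\em $s$-deck} of a string lists the number of times that each word of length at most $s$ occurs in it as a subsequence~\cite{manvel}. Let $L_k(\ell)$ be the number of Lyndon words of length $\ell$ on $k$ letters.

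\begin{corollary}[Entropy of the deck]\label{cor:deck}
Consider $n$ i.i.d.\ letters from an alphabet of size $k\geq2$, each letter having positive probability. For fixed $s\geq1$, the entropy of their $s$-deck is $\frac d2\log n+c+o(1)$ for a finite constant $c$, where,
$$d=\Big(1+\frac1k\Big)\sum_{\ell=1}^s\ell\,L_k(\ell)-2.$$
\end{corollary}

For binary strings and $s=1,2,3$, this gives $d=1,4,13$.

\medskip

\noindent{\bf Outline and main ideas.}
In Section~\ref{sec:weak} we make time one of the coordinates of the group, and we deduce a weak limit theorem for $S_n$ from the CLT of~\cite{bb}. Weak convergence gives the upper bound in~(\ref{eq:main}). The difficulty is the lower bound, since weak convergence does not rule out irregularities of $\mu^n$ at scales below $\sqrt n$.

In Section~\ref{sec:smooth} we show that the increments $H_{n+1}-H_n$ control these irregularities at every scale. A small increment means that the first $m$ steps are nearly forgotten by time $n$. For a fixed translation $u$, there are two paths of equal length whose endpoints differ by $u$. The choice between them plays the role of the Bernoulli part of a lattice variable~\cite{mineka,gk}, and forgetting it makes $\mu^n$ nearly invariant under $u$. For a large translation, weak convergence supplies two typical paths that reduce its size by half, and this can be iterated.

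In Section~\ref{sec:entropy} we close the loop. Small increments force large entropy, and entropy close to its upper bound forces small increments. Together these give $H_{n+1}-H_n=O(1/n)$, from which the theorem follows.

\medskip

The monotonicity of the increments is from~\cite{kv}, and their use in bounding the total variation between translates by generators goes back to Erschler and Karlsson~\cite{ek} and Benjamini et al.~\cite{bdky}. Blachar~\cite{blachar} recently showed that bounded entropy doubling at one large scale forces virtual nilpotence. His theorem supplies the case $d=\infty$ of the second part of Corollary~\ref{cor:quant}.

The closest work on walks with drift concerns local limit theorems. Diaconis and Hough~\cite{dh} treat the Heisenberg group. B\'enard and Breuillard~\cite{bbllt} treat general nilpotent Lie groups, under higher moment conditions and a non-lattice assumption that excludes the walks considered here. No local limit theorem is used in the proof of Theorem~\ref{thm:main}.

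\section{Velocity, dilations, and weak convergence}\label{sec:weak}

Until the end of the proof of Theorem~\ref{thm:main}, its assumptions are in force. The letter $C$ denotes finite constants that depend only on $\Gamma$, $\mu$ and the choices fixed below. Let $P$ be the semigroup generated by $\supp\mu$.

\begin{lemma}\label{lem:ore}
We have $\Gamma=PP^{-1}=P^{-1}P$, and $P\cap\Lambda$ generates $\Lambda$.
\end{lemma}

\begin{pf}
Let $a,b\in P$. The $2^\ell$ words of length $\ell$ in $a,b$ represent only polynomially many elements, so two different words have the same value. Cancelling their common prefix shows that $aP\cap bP\neq\emptyset$, and cancelling their common suffix shows that $Pa\cap Pb\neq\emptyset$. Hence $P^{-1}P=PP^{-1}$. This set is therefore a subgroup, and it contains $P$. If $ab^{-1}\in\Lambda$, choose $b'\in P$ with $bb'\in\Lambda$, for example a power of $b$. Then $ab'\in\Lambda$ and $ab^{-1}=(ab')(bb')^{-1}$.
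\end{pf}

The image of the walk in the finite group $\Gamma/\Lambda$ is irreducible, so the return time of $S_n$ to $\Lambda$ has exponential tails. Let $\tau_0=0$. Let $\tau_k$ be either the first or the second return to $\Lambda$ after $\tau_{k-1}$, according to an independent fair coin. Put,
$$\theta=\E\tau_1,\qquad \Pi_k=S_{\tau_k},\qquad Z_k=\Pi_{k-1}^{-1}\Pi_k,\qquad L_k=\sum_{\tau_{k-1}<i\leq\tau_k}|X_i|_\Gamma.$$
The triples $(\tau_k-\tau_{k-1},Z_k,L_k)$ are i.i.d., and $\E L_1^2<\infty$ by Wald's identities. If $k(n)=\max\{k:\tau_k\leq n\}$, then $k(n)\leq n$ and $k(n)/n\to1/\theta$ almost surely. Also,
\begin{equation}\label{eq:remainder}
\lambda_n=\Pi_{k(n)}W_n,\qquad\mbox{where }W_n\in\Lambda\mbox{ and }|W_n|_\Gamma\leq L_{k(n)+1}+C.
\end{equation}
Conjugation by $\gamma\in\Gamma$ restricts to an automorphism of $\Lambda$, which extends to an automorphism $A_\gamma$ of $\g$.

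\begin{lemma}[Velocity]\label{lem:velocity}
The velocity exists and equals $\E\bar Z_1/\theta$. It is fixed by every $A_\gamma$, and it is zero if $\mu$ is symmetric. The law of $\bar Z_1$ is not supported on a proper affine subspace of $\g/[\g,\g]$.
\end{lemma}

\begin{pf}
The first claim follows from~(\ref{eq:remainder}) and the strong law of large numbers. Given $X_1=a$, the walk is $a$ times a copy of itself, so its velocity is $A_av$. Thus $A_av=v$ for all $a\in\supp\mu$, and hence for all $a\in\Gamma$. It follows that $S_n^{-1}$ has velocity $-v$, so $v=0$ when $\mu$ is symmetric.

Suppose a linear functional is almost surely constant on $\bar Z_1$. If $z$ is a possible value of the walk at its first return to $\Lambda$, then both $z$ and $z^2$ are possible values of $Z_1$. So the functional vanishes at $\bar z$. These $z$ generate $\Lambda$ by Lemma~\ref{lem:ore}, so the functional is zero.
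\end{pf}

Next we show that it suffices to prove~(\ref{eq:main}) under the following assumption:
\begin{equation}\label{eq:A}
\mbox{There is a homomorphism }t:\Gamma\to\Z\mbox{ with }t=1\mbox{ on }\supp\mu\mbox{ and }t(\Lambda)=\Z.
\end{equation}
If $\mu$ is not directed, consider the walk $(S_n,n)$, which has the same entropy, on the subgroup $\Gamma'$ of $\Gamma\times\Z$ that it generates. The projection $\Gamma'\to\Gamma$ is onto, and it is not injective because $\mu$ is not directed. So $\Gamma'$ has finite index in $\Gamma\times\Z$. With $\Lambda'=\Gamma'\cap(\Lambda\times\Z)$, the new walk is directed and has finite variance, its Lie algebra is $\g\oplus\R$, and its velocity is $(v,1)$. This raises $w$ by one and leaves $d$ unchanged.

Now suppose $\mu$ is directed by $t$, and $t(\Lambda)=q\Z$. By Lemma~\ref{lem:ore}, every element of $t^{-1}(q\Z)$ is $ab^{-1}$ with $a,b\in P$. After multiplying $a$ and $b$ on the right by a common element of $P$, both $t(a)$ and $t(b)$ are multiples of $q$. So $\supp\mu^q$ generates $t^{-1}(q\Z)$, and $\mu^q$ satisfies~(\ref{eq:A}) on this group with $t/q$ in place of $t$. Its velocity is $qv$, so $d$ is again unchanged. Since $H_n$ is nondecreasing, (\ref{eq:main}) for $\mu^q$ implies~(\ref{eq:main}) for $\mu$.

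From now on we assume~(\ref{eq:A}). Then $\supp\mu^m=P\cap t^{-1}(m)$. We choose $F$ inside $\ker t$, so that $t(\lambda_n)=n$. Extend $t$ from $\Lambda$ to a linear functional on $\g$ that vanishes on $[\g,\g]$. Note that $t(T)=1$. Write,
$$E_s=\{x\in\g:t(x)=s\},\qquad\Lambda_0=\Lambda\cap E_0.$$
Then $E_0$ is a normal subgroup in which $\Lambda_0$ is a cocompact lattice. Fix a Lebesgue measure $\vol$ on $E_0$, and transfer it to $E_s=E_0+sT$. Fix also a bounded Borel set $Q\subset E_0$ whose translates $Qu$, $u\in\Lambda_0$, partition $E_0$.

Let $\m_1$ be a complement of $\g^{(2)}=[\g,\g]$ in $E_0$. For $i\geq2$, let $\m_i$ be a complement of $\g^{(i+1)}$ in $\g^{(i)}$. Then,
$$\g=\R T\oplus\m_1\oplus\m_2\oplus\cdots,\qquad d=\sum_i i\dim\m_i.$$
Give $\m_i$ weight $i$, and give $T$ weight $2$. Write $x_i$ for the component of $x$ of weight $i$, and define the dilations $\delta_rx=\sum_ir^ix_i$. The map $\delta_r$ takes $E_s$ to $E_{r^2s}$ and multiplies volume by $r^d$.

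By~(\ref{eq:filtration}), a bracket of elements of weights $i$ and $j$ has no component of weight below $i+j$. So the Campbell--Hausdorff formula gives,
\begin{equation}\label{eq:bch}
(xy)_i=x_i+y_i+R_i(x,y),
\end{equation}
where every monomial of the polynomial $R_i$ has total weight at most $i$ and involves both $x$ and $y$. In particular, $R_i$ depends only on components of weight below $i$. Consequently,
\begin{equation}\label{eq:graded}
\delta_{1/r}\big((\delta_rx)(\delta_ry)\big)\to x\circ y,\qquad\mbox{as }r\to\infty,
\end{equation}
locally uniformly, where $\circ$ is a polynomial group law on $\g$ for which the $\delta_r$ are automorphisms. For both group laws, the inverse of $x$ is $-x$ and $t$ is a homomorphism. By the triangular form of~(\ref{eq:bch}), left and right translations for both laws preserve volume between the hyperplanes $E_s$.

We measure size as in Guivarc'h~\cite{guivarch}. Let $|x|=\max_i\|x_i\|^{1/i}$, so that $|\delta_rx|=r|x|$. Here the norms on the weight spaces are chosen successively, each so small that,
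$$\|R_i(x,y)\|\leq\sum_{a,b\geq1,\ a+b\leq i}|x|^a|y|^b.$$
Then $|xy|\leq|x|+|y|+1$. Define $\rho(x)=|x|+1$, except that $\rho=0$ at the identity. The function $\rho$ is symmetric and subadditive, so $\rho(z)\leq C|z|_\Gamma$ on $\Lambda$. Since each $A_\gamma$ fixes $v$, it preserves the ideals $\g^{(i)}$ as well as $E_0$. Therefore,
\begin{equation}\label{eq:conj}
\rho(f^{-1}uf)\leq C\rho(u),\qquad u\in\Lambda_0,\ f\in F.
\end{equation}

Let $\delta'_r$ and $\circ'$ be the dilations and the limiting group law obtained in the same way when $T$ is given weight $1$. These are the ones used in~\cite{bb}. The two families of dilations agree on $E_0$. We need the following result, stated in our notation.

\begin{theorem}[B\'enard and Breuillard {\cite[Theorem 1.1]{bb}}]\label{thm:bb}
Let $Z_k$ be i.i.d.\ elements of $\g$ with $\E\bar Z_1=\theta\bar T$, $\theta>0$. Suppose that $t(Z_1)$ is square integrable, that the norm of the $\m_i$-component of $Z_1$ has a finite moment of order $2/i$ for each $i$, and that $\bar Z_1$ is not supported on a proper affine subspace. Then $\delta'_{1/\sqrt k}\big(Z_1\cdots Z_k\,(-k\theta T)\big)$ converges in law to a distribution with a density on $\g$.
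\end{theorem}

\begin{proposition}[Weak convergence]\label{prop:weak}
There is a probability measure $\nu$ with a density on $E_1$ such that,
$$(\delta_{1/\sqrt n}\lambda_n,f_n)\to\nu\otimes{\rm Unif}(F),\qquad\mbox{in law}.$$
Moreover, the random variables $|\lambda_n|/\sqrt n$ are uniformly integrable.
\end{proposition}

\begin{pf}
Our blocks $Z_k$ satisfy the assumptions of Theorem~\ref{thm:bb}, by Lemma~\ref{lem:velocity} and the bound $|t(Z_1)|+\rho(Z_1)\leq CL_1$. Let $\zeta_k=\Pi_k(-k\theta T)$, and let $\zeta$ be the limit in law of $\delta'_{1/\sqrt k}\zeta_k$. Since $t(\zeta_k)=\tau_k-k\theta$, we have,
$$\Pi_k=V_k\,(\tau_kT),\qquad\mbox{where }V_k=\zeta_k\,(-t(\zeta_k)T)\in E_0.$$
Hence $\delta_{1/\sqrt k}V_k=\delta'_{1/\sqrt k}V_k$ converges in law to $V=\zeta\circ'(-t(\zeta)T)$. The map $\zeta\mapsto(V,t(\zeta))$ is a diffeomorphism from $\g$ to $E_0\times\R$, so $V$ has a density on $E_0$. As $\tau_k/k\to\theta$, (\ref{eq:graded}) shows that $\delta_{1/\sqrt k}\Pi_k\to V\circ(\theta T)$. Therefore $\delta_{1/\sqrt n}\Pi_{\lfloor n/\theta\rfloor}$ converges in law to $(\delta_{1/\sqrt\theta}V)\circ T$. We take $\nu$ to be the law of this limit, which has a density on $E_1$.

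Next we bound $M_k=\max_{j\leq k}\rho(\Pi_j)$, by the standard arguments of Ottaviani and Hoffmann-J{\o}rgensen. By tightness there is an $A$ with $\PP(\rho(\Pi_j)>A\sqrt k)\leq1/3$ for all $j\leq k$. Stopping when $\rho(\Pi_j)$ first exceeds $2A\sqrt k$ gives $\frac23\PP(M_k>2A\sqrt k)\leq\frac13$. Now restart the walk each time it has moved by more than $2A\sqrt k$ since the previous restart. The probability of at least $j$ restarts in $k$ steps is at most $2^{-j}$. So, for $y>0$,
$$\PP\big(M_k>j(2A+y)\sqrt k\big)\leq2^{-j}+k\,\PP\big(\rho(Z_1)>y\sqrt k\big)\leq2^{-j}+Cy^{-2}.$$
Taking $y=j^2$ gives $\PP(M_k>x\sqrt k)\leq Cx^{-4/3}$ for all $k\geq1$ and $x>0$.

Since $\E L_1^2<\infty$, we have $\E\max_{k\leq n+1}L_k^2=o(n)$, so $\rho(W_n)/\sqrt n\to0$ in $L^2$. Also $|\lambda_n|\leq M_n+\rho(W_n)$ by~(\ref{eq:remainder}), and the uniform integrability follows.

For small $\eta>0$, on the event $|k(n)-n/\theta|\leq\eta n$, the quantity $\rho(\Pi_{\lfloor n/\theta\rfloor}^{-1}\Pi_{k(n)})$ is at most twice a copy of $M_{\lceil2\eta n\rceil+2}$. This event has probability tending to one, and $\eta$ is arbitrary. Thus $\rho(\Pi_{\lfloor n/\theta\rfloor}^{-1}\lambda_n)/\sqrt n\to0$ in probability, and $\delta_{1/\sqrt n}\lambda_n\to\nu$ in law by~(\ref{eq:graded}).

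Finally, the possible return times to $\Lambda$ form the set $t(P\cap\Lambda)$, which generates $t(\Lambda)=\Z$. So the chain $f_n$ is aperiodic. Given the first $n-m$ steps, $f_n$ is therefore as close to uniform as we wish, provided $m$ is large. For fixed $m$, the last $m$ steps change $\delta_{1/\sqrt n}\lambda_n$ by $o(1)$ in probability. This proves the joint convergence.
\end{pf}

\section{Entropy increments and smoothing}\label{sec:smooth}

Write $a\mu^n$ for the law of $aS_n$, and $D(\cdot\|\cdot)$ for relative entropy. Total variation is normalised to be at most one, so Pinsker's inequality reads $2\tv{p-q}^2\leq D(p\|q)$. The increments $\Delta_n=H_{n+1}-H_n=I(X_1;S_{n+1})$ are nonnegative, and they are nonincreasing by data processing. Therefore,
\begin{equation}\label{eq:info}
\sum_a\mu^m(a)D(a\mu^n\|\mu^{n+m})=I(S_m;S_{n+m})=H_{n+m}-H_n\leq m\Delta_n.
\end{equation}
Thus $a\mu^n$ is close to $\mu^{n+m}$ for most $a$. We have no control over which $a$ are exceptional, so the next lemma allows an arbitrary exceptional set.

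\begin{lemma}[Halving]\label{lem:halve}
There are $K,\rho_0\geq1$ with the following property. Let $u\in\Lambda_0$ with $\rho(u)\geq\rho_0$, and let $m=\lceil K\rho(u)^2\rceil$. Then every set $G\subset\supp\mu^m$ with $\mu^m(G)\geq3/4$ contains elements $a,b$ such that,
$$a^{-1}ub\in\Lambda_0\qquad\mbox{and}\qquad\rho(a^{-1}ub)\leq\rho(u)/2.$$
\end{lemma}

\begin{pf}
Translation is continuous in $L^1$ and $\nu$ has a density. So we can choose $K$ such that $\tv{y\circ\nu-\nu}<1/2$ for all $y\in E_0$ with $|y|\leq K^{-1/2}$.

Suppose that no $\rho_0$ works, and take counterexamples $u_j,m_j,G_j$ with $\rho(u_j)\to\infty$. Write $\delta^j=\delta_{1/\sqrt{m_j}}$. Let $\alpha_j$ be the image of the restriction of $\mu^{m_j}$ to $G_j$ under the map $\lambda f\mapsto(\delta^j\lambda,f)$. Along a subsequence, $\delta^ju_j\to y$ with $|y|\leq K^{-1/2}$. By Proposition~\ref{prop:weak}, we may also assume that $\alpha_j$ converges weakly to a measure $\alpha\leq\nu\otimes{\rm Unif}(F)$ of mass at least $3/4$.

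Let $y$ act on the first coordinate. If $\alpha$ and $y\circ\alpha$ had disjoint supports, their sum would be at most $\max\{\nu,y\circ\nu\}\otimes{\rm Unif}(F)$. This is impossible, since the sum has mass at least $3/2$, while the bound has mass $1+\tv{y\circ\nu-\nu}<3/2$.

So the two supports share a point $(x,f)$. Hence there are $a_j=z_jf$ and $b_j=z_j'f$ in $G_j$, with $z_j,z_j'\in\Lambda$, such that $\delta^jz_j\to x$ and $y\circ\delta^jz_j'\to x$. The element $z_j^{-1}u_jz_j'$ lies in $\Lambda_0$, because $t(z_j)=t(z_j')=m_j$. By~(\ref{eq:graded}), its image under $\delta^j$ tends to zero. Then~(\ref{eq:conj}) gives,
$$\rho(a_j^{-1}u_jb_j)\leq C\rho(z_j^{-1}u_jz_j')=o(\sqrt{m_j})=o(\rho(u_j)),$$
which is a contradiction.
\end{pf}

Let $\kappa_n=\max\{\Delta_{\lfloor n/2\rfloor},1/n\}$.

\begin{theorem}[Approximate invariance]\label{thm:inv}
For all $u\in\Lambda_0$ and $n\geq1$,
$$\tv{u\mu^n-\mu^n}\leq C\rho(u)\sqrt{\kappa_n}.$$
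\end{theorem}

\begin{pf}
Write $e(u,n)=\tv{u\mu^n-\mu^n}$, which is nonincreasing in $n$. We claim that there is a constant $C_1$ such that,
\begin{equation}\label{eq:claim}
e(u,n+\ell)\leq C_1\rho(u)\sqrt{\Delta_n},\qquad\mbox{for all }n\geq0\mbox{ and }\ell\geq3K\rho(u)^2.
\end{equation}
The sublevel sets of $\rho$ in $\Lambda_0$ are finite, so we may use induction on $\rho(u)$. The claim is trivial for the identity.

First suppose $0<\rho(u)<\rho_0$. By Lemma~\ref{lem:ore}, $u=b^{-1}a$ with $a,b\in P$. Since $t(u)=0$, both $a$ and $b$ belong to $\supp\mu^m$ for the same $m$. By~(\ref{eq:info}) and Pinsker's inequality,
$$e(u,n)=\tv{a\mu^n-b\mu^n}\leq\big(\mu^m(a)^{-1/2}+\mu^m(b)^{-1/2}\big)\sqrt{m\Delta_n/2}.$$
There are only finitely many such $u$, so~(\ref{eq:claim}) holds for all of them with some $C_1\geq8\sqrt K$.

Now suppose $\rho(u)\geq\rho_0$. Let $m=\lceil K\rho(u)^2\rceil\leq2K\rho(u)^2$ and $n'=n+\ell-m\geq n$. By~(\ref{eq:info}) and the inequalities of Markov and Pinsker, the set,
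$$G=\big\{a\in\supp\mu^m:\tv{a\mu^{n'}-\mu^{n'+m}}\leq\sqrt{2m\Delta_n}\big\},$$
has $\mu^m(G)\geq3/4$. Take $a,b\in G$ as in Lemma~\ref{lem:halve}, and put $u'=a^{-1}ub$. Passing from $u\mu^{n'+m}$ to $ub\mu^{n'}$, then to $a\mu^{n'}$, and then to $\mu^{n'+m}$, we obtain,
$$e(u,n+\ell)\leq2\sqrt{2m\Delta_n}+e(u',n').$$
Since $\ell-m\geq K\rho(u)^2\geq3K\rho(u')^2$, the induction hypothesis applies to the last term. The right-hand side is therefore at most $(4\sqrt K+C_1/2)\rho(u)\sqrt{\Delta_n}$, which proves~(\ref{eq:claim}).

If $3K\rho(u)^2\leq n/2$, the theorem follows from~(\ref{eq:claim}) with $\lfloor n/2\rfloor$ in place of $n$. Otherwise it follows from $e(u,n)\leq1<\sqrt{6K}\rho(u)/\sqrt n$.
\end{pf}

A single total variation bound is too weak to control entropy, since a small probability can contribute a large amount. The bound of Theorem~\ref{thm:inv}, however, can be summed over all scales. Let
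$$B_R=\{u\in\Lambda_0:\rho(u)\leq R\},\qquad\omega=\vol\{x\in E_0:|x|\leq1\}.$$
The set $QB_R$ lies between the subsets $\{|x|\leq R-C\}$ and $\{|x|\leq R+C\}$ of $E_0$. Hence,
\begin{equation}\label{eq:volume}
|B_R|\sim\frac{\omega R^d}{\vol(Q)},\qquad\mbox{as }R\to\infty.
\end{equation}
Also, $B_R$ is trivial for $R\leq1$. So there is a constant $\beta$ with $|B_{2R}|\leq\beta|B_R|$ for all $R>0$.

\begin{proposition}[Cost of smoothing]\label{prop:smooth}
Let $\pi_{n,R}(x)=\PP(S_n\in B_Rx)$. For all $n\geq1$ and $R>0$,
$$H_n\geq\log|B_R|+\E\big[-\log\pi_{n,R}(S_n)\big]-CR\sqrt{\kappa_n}.$$
\end{proposition}

\begin{pf}
Write $p=\mu^n$ and $p_r=\pi_{n,r}/|B_r|$. As $B_r$ is symmetric, $p_r$ is the average of the translates $up$ over $u\in B_r$. So $\tv{p-p_r}\leq Cr\sqrt{\kappa_n}$ by Theorem~\ref{thm:inv}. Since $H_n=\E[-\log p_R(S_n)]-D(p\|p_R)$, it suffices to show that $D(p\|p_R)\leq CR\sqrt{\kappa_n}$.

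We have $p_r\leq\beta p_{2r}$ pointwise, and $\log y\leq\beta(1-1/y)_+$ for $0<y\leq\beta$. Let $\phi=(1-p_{2r}/p_r)_+$ where $p_r>0$, and $\phi=0$ elsewhere. Then $0\leq\phi\leq1$, and,
\begin{align*}
\sum_xp(x)\log\frac{p_r(x)}{p_{2r}(x)}
&\leq\beta\sum_xp(x)\phi(x)\leq\beta\Big(\sum_xp_r(x)\phi(x)+\tv{p-p_r}\Big)\\
&=\beta\big(\tv{p_r-p_{2r}}+\tv{p-p_r}\big)\leq Cr\sqrt{\kappa_n}.
\end{align*}
Sum this over $r=R/2,R/4,\ldots$. Since $p_r=p$ for $r\leq1$, the left-hand sides telescope to $D(p\|p_R)$.
\end{pf}

\section{Convergence of the entropy}\label{sec:entropy}

Let $h$ denote differential entropy with respect to $\vol$. We will show that, under~(\ref{eq:A}), the constant in Theorem~\ref{thm:main} is,
\begin{equation}\label{eq:c}
c=h(\nu)+\log\frac{|F|}{\vol(Q)}.
\end{equation}
For the upper bound, we convert discrete entropy into differential entropy by adding uniform noise on a fundamental domain, as is done on $\Z$ in~\cite{gk}.

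\begin{lemma}[Upper bound]\label{lem:upper}
The constant $c$ in~(\ref{eq:c}) is well defined in $[-\infty,\infty)$, and,
$$\limsup_{n\to\infty}\Big[H_n-\frac d2\log n\Big]\leq c.$$
\end{lemma}

\begin{pf}
Let $U$ be uniform on $Q$ and independent of the walk, and put $Y_n=\delta_{1/\sqrt n}(U\lambda_n)$. The sets $Q\lambda$, $\lambda\in\Lambda\cap E_n$, partition $E_n$, and each has volume $\vol(Q)$. Therefore,
$$h(Y_n)=H(\lambda_n)+\log\vol(Q)-\frac d2\log n.$$
By Proposition~\ref{prop:weak} and~(\ref{eq:graded}), $Y_n$ converges in law to $\xi\sim\nu$, and $\E|Y_n|\to\E|\xi|<\infty$. Let $\psi(x)=e^{-|x|}/z$, with $z$ chosen so that $\psi$ is a probability density on $E_1$. Then,
$$h(Y_n)=\E|Y_n|+\log z-D(Y_n\|\psi),$$
and the same identity holds for $\xi$. So $h(\nu)<\infty$. Relative entropy is lower semicontinuous under weak convergence, which gives $\limsup_nh(Y_n)\leq h(\nu)$. Since $H_n\leq H(\lambda_n)+\log|F|$, the result follows.
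\end{pf}

Combining this with Proposition~\ref{prop:smooth} gives a bound on the increments that improves itself.

\begin{lemma}[Bootstrap]\label{lem:boot}
We have $\kappa_n\leq C/n$ for all $n\geq1$, and $c>-\infty$.
\end{lemma}

\begin{pf}
By Lemma~\ref{lem:upper}, there is a $C_0$ such that the deficit $g_n=C_0+\frac d2\log n-H_n$ is nonnegative for all $n\geq1$. Apply Proposition~\ref{prop:smooth} with $R=\kappa_n^{-1/2}$. The expectation there is nonnegative, and $\log|B_R|\geq d\log R-C$ for all $R>0$ by~(\ref{eq:volume}). Hence,
$$g_n\leq\frac d2\log(n\kappa_n)+C.$$
On the other hand, the monotonicity of the increments gives,
\begin{equation}\label{eq:back}
n\Delta_{2n}\leq H_{2n}-H_n=\frac d2\log2+g_n-g_{2n}\leq\frac d2\log2+g_n.
\end{equation}
Putting these together,
$$g_{4n}\leq\frac d2\log\big(1+2d\log2+4g_n\big)+C\leq\frac12g_n+C.$$
So $g_n$ is bounded along the powers of $4$, and $c>-\infty$ by Lemma~\ref{lem:upper}. By~(\ref{eq:back}), $n\Delta_{2n}$ is also bounded along the powers of $4$. Monotonicity then gives $\Delta_n\leq C/n$ for all $n\geq 1$.
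\end{pf}

All the ingredients of the main result are now in place.

\medskip

\begin{pf}[Proof of Theorem~\ref{thm:main}]
Assume~(\ref{eq:A}). By Lemma~\ref{lem:upper}, only the lower bound in~(\ref{eq:main}) remains. Fix $\epsilon>0$ and take $R=\epsilon\sqrt n$. Proposition~\ref{prop:smooth}, Lemma~\ref{lem:boot} and~(\ref{eq:volume}) give,
\begin{equation}\label{eq:lower}
H_n-\frac d2\log n\geq\log\frac{\omega\epsilon^d}{\vol(Q)}+\E\big[-\log\pi_{n,R}(S_n)\big]-C\epsilon-o(1),
\end{equation}
where $C$ does not depend on $\epsilon$.

Let $J=\{y\in E_0:|y|\leq\epsilon\}$. Suppose that $z_n\in\Lambda\cap E_n$ and $\delta_{1/\sqrt n}z_n\to x$. By~(\ref{eq:graded}), the sets $\delta_{1/\sqrt n}(B_Rz_n)$ eventually lie in any given neighbourhood of the compact set $J\circ x$. So, by Proposition~\ref{prop:weak}, for every $f\in F$,
$$\limsup_{n\to\infty}\pi_{n,R}(z_nf)\leq\frac{\nu(J\circ x)}{|F|}.$$
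Using Skorokhod's representation and Fatou's lemma, with $\xi\sim\nu$,
$$\liminf_{n\to\infty}\E\big[-\log\pi_{n,R}(S_n)\big]\geq\log|F|+\E\big[-\log\nu(J\circ\xi)\big].$$
The function $x\mapsto\nu(J\circ x)/(\omega\epsilon^d)$ is a probability density on $E_1$. Indeed, it is the density of $U'\circ\xi$, where $U'$ is uniform on the symmetric set $J$ and independent of $\xi$. The nonnegativity of relative entropy therefore gives,
$$\E\big[-\log\nu(J\circ\xi)\big]\geq h(\nu)-\log(\omega\epsilon^d).$$
Substituting in~(\ref{eq:lower}), we find that $\liminf_n[H_n-\frac d2\log n]\geq c-C\epsilon$. Letting $\epsilon\to0$ proves~(\ref{eq:main}) under~(\ref{eq:A}). By the reduction in Section~\ref{sec:weak}, it holds in general.

Finally, for any walk and $m=\lfloor\epsilon n\rfloor\geq1$, with $0<\epsilon<1$, monotonicity of the increments gives,
$$\frac{H_{n+m}-H_n}{m}\leq\Delta_n\leq\frac{H_n-H_{n-m}}{m}.$$
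By~(\ref{eq:main}), every limit point of $n\Delta_n$ lies between $\frac d{2\epsilon}\log(1+\epsilon)$ and $-\frac d{2\epsilon}\log(1-\epsilon)$. Both tend to $d/2$ as $\epsilon\to0$.
\end{pf}

\begin{pf}[Proof of Corollary~\ref{cor:quant}]
If $\Gamma$ is virtually nilpotent, both claims follow from Theorem~\ref{thm:main} and Lemma~\ref{lem:velocity}. Otherwise, its balls eventually grow faster than any given polynomial~\cite{gromov,vdw}. Consider the lazy walk $S_{N_n}$, where $N_n\sim{\rm Bin}(n,1/2)$ is independent of the steps. By Varopoulos' theorem~\cite[Chapter VII]{vsc}, its largest atom is $O(n^{-a})$ for every $a$. Since $H(S_{N_n})\leq H_n+\log(n+1)$, we get $H_n/\log n\to\infty$.

For symmetric, finitely supported $\mu$, Theorem 1.1 of~\cite{blachar} implies the following: for each $B$ there is an $n_0$ such that, if $H_{2n}-H_n\leq B$ for some $n\geq n_0$, then $\Gamma$ is virtually nilpotent. So in the present case $H_{2n}-H_n\to\infty$.
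\end{pf}

\begin{pf}[Proof of Corollary~\ref{cor:deck}]
Map each letter $a$ to $1+x_a$ in the ring of integer polynomials in $k$ noncommuting variables, truncated above degree $s$. The coefficients of the image of a string are exactly the entries of its $s$-deck. By Magnus' theorem~\cite[Chapter 5]{mks}, the elements $1+x_a$ generate the free nilpotent group of rank $k$ and step $s$. So the deck has the same entropy as a directed walk on this group.

Here $\g$ is the free $s$-step nilpotent Lie algebra of rank $k$, and $v\neq0$, so $T$ can be taken as one of its free generators. For $i\geq2$, the ideal $\g^{(i)}$ is spanned by the brackets of two or more generators whose length plus the number of occurrences of $T$ is at least $i$. By Witt's formula, the part of $\g$ of length $\ell$ has a basis of $L_k(\ell)$ brackets. By symmetry among the generators, $T$ occurs $\ell L_k(\ell)/k$ times in total in this basis. Summing over $\ell\leq s$ gives $(1+1/k)\sum_\ell\ell L_k(\ell)$. This sum counts $T$ itself with weight $2$ instead of $1$, so it equals $w(v)+1=d+2$.
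\end{pf}

\end{document}
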